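\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\vspace{2mm}\noindent-- \emph{Step #1.}}

\begin{document}

\title[Nonlocal obstacle problems without boundary Harnack]{Parabolic nonlocal obstacle problems\\ without the boundary Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Obstacle problem; integro-differential operators; free boundary}
\subjclass[2010]{35R35; 47G20; 35B65.}

\begin{abstract}
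The main theorem of Figalli, Ros-Oton, and Serra on parabolic obstacle problems of order $2s\geq1$ has two parts. Almost-convex solutions are close to a 1D profile. If that profile is nondegenerate, the free boundary is $C^{1,\tau}$ and the solution has the optimal growth.
We give a short proof in which one touching argument replaces the parabolic boundary Harnack inequality and the barrier constructions.
For $s=\frac12$ we obtain the whole theorem. For $s>\frac12$ we obtain the second part for all kernels, but the first part only when $s$ is near $\frac12$ or the kernel is nearly isotropic. In the remaining cases we reduce it to a Liouville property that we leave open; the original proof of that property contains a step that we could not justify.
\end{abstract}

\maketitle

\section{Introduction and results}

Since the work of Caffarelli \cite{Caf77}, a standard route to the regularity of free boundaries in obstacle problems has emerged. One classifies blow-ups, transfers their monotonicity to the solution to get a Lipschitz free boundary, and improves Lipschitz to $C^{1,\tau}$ by a boundary Harnack inequality.
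For nonlocal operators, which arise in optimal stopping for jump processes, the theory was developed in \cite{ACS,Sil,CSS} for the fractional Laplacian and in \cite{CRS} for general kernels.

In the parabolic setting the picture depends on the order $2s$ of the operator. For the fractional Laplacian, solutions were studied in \cite{CF}, and free boundaries in \cite{BFR} when $s>\frac12$. The case $s<\frac12$ is the subject of \cite{RT}.
Free boundaries in the critical case $s=\frac12$ were first treated by Figalli, Ros-Oton, and Serra \cite{FRS}, whose main result is a quantitative estimate stated for all $s\geq\frac12$.
Their proof rests on a parabolic boundary Harnack inequality in moving domains. It also uses several barriers, an almost-optimal regularity estimate, and boundary estimates in $C^{1,\tau}$ domains.

Our purpose is to show that one elementary lemma, together with convexity, can do the work of all these tools. This gives the full theorem for $s=\frac12$. For $s>\frac12$ we fall short of the full statement in one respect, explained in Remark~\ref{rem-gap}.

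The operators under consideration are
\begin{equation}\label{L}
\LL u(x)={\rm p.v.}\int_{\R^n}\big(u(x+y)-u(x)\big)K(y)\,dy,\qquad \frac{\lambda}{|y|^{n+2s}}\leq K(y)\leq\frac{\Lambda}{|y|^{n+2s}},
\end{equation}
with $K$ even and homogeneous, and $s\in[\frac12,1)$. We denote by $\mathcal A(\xi)$ the symbol of $-\LL$, and we set $\Q_r:=B_r\times(-r^{2s},r^{2s})$.

\subsection{Main result}

A \emph{profile} is a function
\[u_\circ(x,t)=\kappa(x\cdot e+vt)_+^{1+\gamma},\qquad \kappa>0,\quad e\in\mathbb S^{n-1},\quad v\geq0,\]
where
\begin{equation}\label{gamma}
\gamma=\frac12+\frac1\pi\arctan\frac{v}{\mathcal A(e)}\quad\text{if }s=\tfrac12,\qquad\qquad v=0,\ \ \gamma=s\quad\text{if }s>\tfrac12.
\end{equation}
A \emph{global solution} is a convex function $u\geq0$ on $\R^{n+1}$ with $u(0,0)=0$, $\partial_tu\geq0$, and $|\nabla_{x,t}u|\leq C(1+|x|+|t|)^\beta$ for some $\beta\in(0,1)$, such that
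\begin{equation}\label{glob}
(\partial_t-\LL)\big(u-u(\cdot+h)\big)\leq0\qquad\text{for all }h\in\R^{n+1}
\end{equation}
holds in $\{u>0\}$. For $s>\frac12$ we consider the following property of $(n,s,\delta,\lambda,\Lambda)$:
\begin{itemize}
\item[(S)] \emph{For every $\LL$ as in \eqref{L}, each global solution with $\sup_{\Q_R}u\leq CR^{2-\delta}$ for all $R\geq1$ is independent of $t$.}
\end{itemize}

\begin{thm}\label{thm-main}
Let $s\in[\frac12,1)$, $\delta,\eta\in(0,1)$, $\LL$ as in \eqref{L}, and $\mathcal C:=B_{1/\eta}\times(-1/\eta,1/\eta)$. Suppose that $u\in{\rm Lip}(\R^n\times(-1/\eta,1/\eta))$ has the following properties:
\begin{itemize}
\item[$\bullet$] $(0,0)\in\partial\{u>0\}$, and $u\geq0$, $\partial_tu\geq0$, $D^2_{x,t}u\geq-\eta\,{\rm Id}$ in $\mathcal C$.
\item[$\bullet$] For some $f$ with $|\nabla f|+|\partial_tf|\leq\eta$ we have $\partial_tu-\LL u\geq f$ in $\mathcal C$, with equality in $\{u>0\}\cap\mathcal C$.
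\item[$\bullet$] For every $R\geq1$,
\[R\|\nabla u\|_{L^\infty(\Q_R\cap\{|t|<1/\eta\})}+R^{2s}\|\partial_tu\|_{L^\infty(\Q_R\cap\{|t|<1/\eta\})}\leq R^{2-\delta}.\]
\end{itemize}
Then:
\begin{itemize}
\item[(i)] If $s=\frac12$, or if $s>\frac12$ and {\rm(S)} holds, there is a profile $u_\circ$ with
\[\|u-u_\circ\|_{{\rm Lip}(\Q_1)}\leq\eps(\eta).\]
Here $\eps(\eta)\geq\eta$ is a modulus of continuity determined by $n,s,\delta,\lambda,\Lambda$.
\item[(ii)] For every $s\in[\frac12,1)$ and $\kappa_\circ>0$ there are $\eps_\circ,\tau,C>0$, determined by $n,s,\delta,\lambda,\Lambda,\kappa_\circ$, with the following property. If $\eta\leq\eps_\circ$ and $\|u-u_\circ\|_{{\rm Lip}(\Q_1)}\leq\eps_\circ$ for some profile with $\kappa\geq\kappa_\circ$, then in $\Q_{1/2}$ the free boundary $\partial\{u>0\}$ is a graph with $C^{1,\tau}$ norm at most $C$, and
\[|\nabla u|+|\partial_tu|\leq C\big(|x|^s+|t|^s\big)\qquad\text{in }\Q_1.\]
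\end{itemize}
\end{thm}

Whenever (i) applies, (i) and (ii) together give \cite[Theorem 1.1]{FRS}. Taking $\delta<1$ is no restriction, since the hypotheses weaken as $\delta$ decreases.

\subsection{The subcritical case}

We can verify (S) in the following situations.

\begin{prop}\label{prop-S}
Let $s>\frac12$. Property {\rm(S)} holds in each of these cases:
\begin{itemize}
\item[(a)] $s\leq\frac12+\eps_1$, where $\eps_1>0$ depends only on $n,\delta,\lambda,\Lambda$;
\item[(b)] $\Lambda\leq(1+\eps_2)\lambda$, where $\eps_2>0$ depends only on $n,s,\delta$;
\item[(c)] $n=1$.
\end{itemize}
\end{prop}

In particular, the whole theorem holds for the fractional Laplacian for every $s\in[\frac12,1)$.

\begin{rem}[On what is not proved]\label{rem-gap}
In \cite{FRS}, part (i) is asserted for all $s>\frac12$ and all $\lambda,\Lambda$. We do not prove this. What is missing is (S) outside the ranges of Proposition~\ref{prop-S}.

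Property (S) is contained in \cite[Proposition 4.8]{FRS} (we refer to the arXiv version), but we could not justify one step there. In Case 1 of that proof, convexity is used to conclude that the parabolic blow-down of the contact set has the form $\Sigma\times\R_-$. However, the set
\[\{t\leq-|x|^{2s}\}\]
is convex, is invariant under parabolic dilations, and is not of that form. For general kernels we can neither exclude contact sets of this kind nor construct a solution that has one.

The question is not an artifact of our method. Suppose the hypotheses are read as we use them, with $u$ locally Lipschitz and \eqref{diff} in place of the equation. Then a counterexample to (S), after a translation, a dilation, and a normalization, satisfies them for every $\eta$ and violates (i).
\end{rem}

\subsection{Method and earlier work}

The main tool is Lemma~\ref{lem-pos}, a parabolic version of the almost-positivity lemma \cite[Lemma 6.2]{CRS}, whose local ancestor is due to Caffarelli \cite{Caf98}. It needs no assumption on the domain. We use it to widen cones of monotonicity, to improve the oscillation of quotients of derivatives, and to compare with half-space solutions. Applying it to difference quotients makes a priori $C^{1,\alpha}$ estimates unnecessary.

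Several other ideas are borrowed. The compactness scheme and the iteration of flatness across scales come from \cite{FRS}. Blow-downs along well-chosen radii are used in \cite{CRS,BFR,FRS}, and widening a cone of monotonicity is a classical idea of Caffarelli. The nested intervals in Proposition~\ref{prop-C1tau} are the usual last step in proofs of boundary Harnack inequalities \cite{RS19,FRS}. Lemma~\ref{lem-growth} replaces the barriers of \cite{RS17} by an induction over dyadic scales, also a familiar device; see for instance \cite{Pra}. For the fractional Laplacian, (S) is due to \cite[Theorem 3.1]{BFR}. We follow the reduction made there, and finish without the extension problem.

Only two linear results are quoted without proof: the interior H\"older estimate and the description of solutions on a half-line.

\subsection{Organization of the paper}

Section~\ref{sec2} contains the positivity lemma and its first consequences. In Section~\ref{sec3} we classify global solutions and prove Proposition~\ref{prop-S}. Theorem~\ref{thm-main} is proved in Section~\ref{sec4}.

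\section{A parabolic positivity lemma}\label{sec2}

\subsection{Preliminaries}

We write $z=(x,t)$, $D=\nabla_{x,t}$, $\partial_\xi=\xi\cdot D$, $P=\partial_t-\LL$, and $\br{\cdot}=(1+|\cdot|^2)^{1/2}$. Equations are understood in the sense of distributions. The equation in Theorem~\ref{thm-main} will be used only through its consequence
\begin{equation}\label{diff}
P\big(u-u(\cdot+h)\big)\leq\eta|h|\quad\text{in }\{u>0\}\cap\mathcal C\cap(\mathcal C-h),\qquad\text{for all }h\in\R^{n+1}.
\end{equation}
Taking $h=\sigma\xi$ and $\sigma\to0^\pm$ gives
\begin{equation}\label{der}
|P\partial_\xi u|\leq\eta|\xi|\qquad\text{in }\{u>0\}\cap\mathcal C.
\end{equation}

\begin{defi}
A sequence of locally Lipschitz functions $u_k$ on $\R^n\times(-1/\eta_k,1/\eta_k)$, with operators $\LL_k$ as in \eqref{L} and $\eta_k\to0$, is \emph{admissible} if:
\begin{itemize}
\item $u_k(0)=0$ and $|Du_k|\leq C\br z^\beta$, for some fixed $C$ and $\beta\in(0,1)$;
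\item in the cylinder $\mathcal C$ given by $\eta=\eta_k$ we have $u_k\geq0$, $\partial_tu_k\geq0$, $D^2u_k\geq-\eta_k{\rm Id}$, and \eqref{diff}.
\end{itemize}
\end{defi}

Functions as in Theorem~\ref{thm-main} with $\eta_k\to0$ form an admissible sequence, with $\beta=1-\delta$.

\begin{lem}\label{lem-comp}
Along a subsequence of any admissible sequence, $K_k\to K$ weakly-$*$ in $L^\infty(\mathbb S^{n-1})$ and $u_k\to u$ locally uniformly, where $u$ is a global solution for the kernel $K$. Moreover, \eqref{glob} holds in every open set whose compact subsets lie in $\{u_k>0\}$ for $k$ large.
\end{lem}

\begin{proof}
Compactness is given by the theorems of Banach--Alaoglu and Arzel\`a--Ascoli. For a test function $\phi$ we have $\LL_k\phi\to\LL\phi$ pointwise and $|\LL_k\phi|\leq C\br x^{-n-1}$. Since $\beta<1$, \eqref{diff} passes to the limit by dominated convergence.
\end{proof}

We then say that the sequence \emph{converges} to $u$. The same proof works if the orders vary, with $\frac12\leq s_k\to s$.

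Next we state the two linear results.

\begin{thm}[{\cite[Theorem 1.3]{FR17}}]\label{thm-int}
Let $\alpha,\beta\in(0,1)$. If $|W|\leq\br x^\beta$ in $\R^n\times(-1,1)$ and $|PW|\leq1$ in $\Q_1$, then $\|W\|_{C^\alpha(\Q_{1/2})}\leq C(n,s,\lambda,\Lambda,\alpha,\beta)$.
\end{thm}

The estimate in \cite{FR17} is in $C_x^{2s-\epsilon}\cap C_t^{1-\epsilon/2s}$, for bounded $W$. Cutting off $W$ outside $B_2$ gives the form above.

\begin{thm}[{\cite[Theorem 4.1]{RS16}; \cite{FR18}; \cite[Corollary 4.6 and \S4.5]{DRSV}}]\label{thm-1D}
Let $v,\gamma$ be as in \eqref{gamma}. The function $y_+^\gamma$ solves
\begin{equation}\label{1D}
vV'+\mathcal A(e)(-\partial_{yy})^sV=0\qquad\text{in }(0,\infty).
\end{equation}
Any solution $V\in C(\R)$ that vanishes in $(-\infty,0]$ and satisfies $0\leq V\leq C\br y^\beta$, with $\beta<1$, is a multiple of $y_+^\gamma$.
\end{thm}

Recall that $-\LL$ acts on functions of $y=x\cdot e$ as $\mathcal A(e)(-\partial_{yy})^s$.

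\subsection{The lemma and two consequences}

\begin{lem}\label{lem-pos}
Given $\beta,\theta\in(0,1)$, there is $C_*=C_*(n,s,\lambda,\Lambda,\beta,\theta)$ with the following property. Let $I=(t_1,t_2)$ and $\eps>0$. Let $W$ be measurable in $\R^n\times I$ and continuous in $B_2\times I$, with $W/\br x^\beta$ bounded. Assume that
\begin{align*}
W&\leq\eps\br x^\beta&&\text{in }\R^n\times I,\\
PW&\leq\eps&&\text{in }\{W>0\}\cap(B_2\times I),\\
W&\leq-C_*\eps&&\text{in }B_\theta(x_1)\times I,\quad\text{for some }|x_1|\leq1/\theta.
\end{align*}
Then $W\leq0$ in $B_1\times(t_1+\theta,t_2)$.
\end{lem}

\begin{proof}
Take a smooth $0\leq\chi\leq1$ that equals $1$ in $B_1\times[t_1+\theta,\infty)$ and vanishes outside $B_{3/2}\times(t_1+\theta/2,\infty)$. Then $\phi:=2\eps\br x^\beta(1-\chi)$ satisfies $|P\phi|\leq C\eps$.

Suppose that $W(\bar z)>0$ at some $\bar z\in B_1\times(t_1+\theta,t_2)$. Let $\tilde W$ be a mollification of $W$ at a very small scale. Since $\tilde W\leq\phi$ where $\chi=0$, the maximum $m\geq W(\bar z)/2$ of $\tilde W-\phi$ over $\R^n\times[t_1+\theta/2,\bar t\,]$ is attained at a point $z_0$ with $|x_0|<3/2$ and $t_0>t_1+\theta/2$. By uniform continuity, $W>0$ in the mollification ball around $z_0$, so $P\tilde W(z_0)\leq\eps$. As $\partial_t(\tilde W-\phi)(z_0)\geq0$, we get
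\[\eps\geq P\phi(z_0)+\int_{\R^n}\big(m-(\tilde W-\phi)(y,t_0)\big)K(y-x_0)\,dy.\]
The factor in parentheses is nonnegative, and it is at least $C_*\eps$ in $B_{\theta/2}(x_1)$. Hence $\eps\geq-C\eps+cC_*\eps$, which is false for $C_*$ large.
\end{proof}

The same touching argument lets us compare a global solution with its translates.

\begin{lem}\label{lem-transl}
Let $u$ be a global solution and $h\in\R^{n+1}$.
\begin{itemize}
\item[(a)] If $u\leq u(\cdot+h)$ on $\{t=t_1\}$, the same holds in $\{t\geq t_1\}$. In particular, $u(\cdot,0)\equiv0$ implies $u\equiv0$.
\item[(b)] Suppose that $u\leq u(\cdot+h)$ in $\R^{n+1}$, with equality in a ball where \eqref{glob} holds. Then equality holds on every time slice that meets this ball.
\end{itemize}
\end{lem}

\begin{proof}
Let $W:=u-u(\cdot+h)$. Since $\{W>0\}\subset\{u>0\}$, we have $PW\leq0$ in $\{W>0\}$.

(a) Fix $\beta'\in(\beta,1)$ and $M>\|\LL\br x^{\beta'}\|_{L^\infty}$, and let $\phi:=\eps\big(\br x^{\beta'}+M(t-t_1)\big)$. If $W>\phi$ at some $\bar z$ with $\bar t>t_1$, then $\tilde W-\phi$ has a positive maximum over $\R^n\times[t_1,\bar t\,]$, at a point with $t>t_1$. As above, at this point $0\geq P\tilde W\geq P\phi>0$, which is absurd. Now let $\eps\to0$. For the last assertion, note that $u=0$ for $t\leq0$ by monotonicity, and take $h=(0,-1)$.

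(b) In the ball, $0\geq PW(x,t)=\int|W(y,t)|K(y-x)\,dy$.
\end{proof}

Finally, monotonicity passes from the limit back to the sequence, and to nearby directions.

\begin{lem}\label{lem-mon}
Let $u_k\to u$ be a convergent admissible sequence, and let $z_0,\xi\in\R^{n+1}$. Assume that $\partial_\xi u\geq0$, and that $u(z_1)>u(z_1-\xi)$ at some point $z_1=(x_1,t_0)$. Then there is $\rho>0$ such that, for $k$ large,
\[\partial_\zeta u_k\geq0\quad\text{in }\{|z-z_0|<\rho\}\qquad\text{whenever }|\zeta-\xi|<\rho.\]
\end{lem}

\begin{proof}
By semiconvexity, $\partial_\xi u_k\geq u_k-u_k(\cdot-\xi)-\eta_k|\xi|^2$ on compact sets. Hence $\partial_\xi u_k\geq-o(1)$ on compact sets, and $\partial_\xi u_k\geq2c>0$ in a fixed neighborhood of $z_1$. Fix $\beta'\in(\beta,1)$ and recall that $|Du_k|\leq C\br z^\beta$. Given $\eps>0$, for $k$ large and $\zeta$ close to $\xi$ we obtain
\[-\partial_\zeta u_k\leq\tfrac\eps2\br{x-x_0}^{\beta'}\quad\text{for }|t-t_0|<1,\qquad-\partial_\zeta u_k\leq-c\quad\text{in that neighborhood of }z_1.\]
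For small $\sigma>0$, the continuous function $W:=\big(u_k-u_k(\cdot+\sigma\zeta)\big)/\sigma$ is an average of translates of $-\partial_\zeta u_k$. So it obeys the same bounds in slightly smaller sets, with $\eps$ in place of $\eps/2$. By \eqref{diff}, $PW\leq\eta_k|\zeta|$ in $\{W>0\}\cap\{|z-z_0|<4\}$.

Choose $\theta$ small according to $x_1-x_0$ and the neighborhood of $z_1$, and then $\eps\leq c/C_*$. Lemma~\ref{lem-pos}, centered at $x_0$ with $I=(t_0-2\theta,t_0+2\theta)$, gives $W\leq0$ in $B_1(x_0)\times(t_0-\theta,t_0+\theta)$. Let $\sigma\to0$.
\end{proof}

\section{Classification of blow-ups}\label{sec3}

We will use the following standard fact on convex functions. If $u$ is a global solution, then
\begin{equation}\label{ray}
\partial_\xi u\geq0\ \text{ in }\R^{n+1}\quad\Longleftrightarrow\quad u(-R\xi)=0\ \text{ for arbitrarily large }R.
\end{equation}
We also need blow-downs.

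\begin{lem}\label{lem-down}
Let $u\not\equiv0$ be a global solution with $M(R):=\sup_{\Q_R}u\leq CR^{2-\delta}$ for $R\geq1$. There are $R_k\to\infty$ such that $u_k:=u(R_kx,R_k^{2s}t)/M(R_k)$ is an admissible sequence, converging to a global solution $u_\infty$ with
\begin{equation}\label{norm}
\sup_{\Q_1}u_\infty=1,\qquad\sup_{\Q_R}u_\infty\leq R^{2-\delta/2}\quad\text{for }R\geq1.
\end{equation}
\end{lem}

\begin{proof}
Let $R_k$ maximize $R^{\delta/2-2}M(R)$ over $[k,\infty)$. Then $u_k$ satisfies \eqref{norm}. By convexity, $R|\nabla u_k|+R^{2s}|\partial_tu_k|\leq CR^{2-\delta/2}$ in $\Q_R$, so Lemma~\ref{lem-comp} applies.
\end{proof}

\subsection{Critical and stationary solutions}

\begin{prop}\label{prop-class}
Let $u\not\equiv0$ be a global solution, and assume that $s=\frac12$ or $\partial_tu\equiv0$. Then
\begin{equation}\label{form}
u(z)=\kappa(z\cdot\nu-a)_+^{1+\gamma},\qquad\nu=(e,v),
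\end{equation}
with $\kappa>0$, $a\geq0$, $e\in\mathbb S^{n-1}$, and $v\geq0$, $\gamma$ as in \eqref{gamma}.
\end{prop}

\begin{proof}
In both cases Lemma~\ref{lem-down} applies, and $u_k(z)=u(R_kz)/M(R_k)$. Consider the closed convex cone
\[\Sigma:=\{\xi\in\R^{n+1}:\partial_\xi u\geq0\}\neq\R^{n+1}.\]
By \eqref{ray}, the closed convex sets $R^{-1}\{u=0\}$ decrease to $-\Sigma$ as $R\to\infty$. Hence $u_\infty$ satisfies \eqref{glob} outside $-\Sigma$.

\step1 \emph{The cone $\Sigma$ has nonempty interior.}

If not, $|\Sigma|=0$. Write $\LL=\LL'+\LL''$, where $\LL'$ has kernel $K\chi_{B_1}$. By convexity, $m:=\LL'u_\infty$ is a nonnegative Radon measure. For $W:=u_\infty-u_\infty(\cdot+h)$ we have
\[PW=(\partial_tW-\LL''W)-m+m(\cdot+h),\]
and the term in parentheses is a locally bounded function. By Fubini's theorem, $m(h-\Sigma)=0$ for a.e.\ $h$. For such $h$, the measure $PW$ is nonpositive on $-\Sigma$ as well as outside it. By continuity in $h$, \eqref{glob} holds in all of $\R^{n+1}$. Replacing $h$ by $-h$ and translating, we find $PW=0$.

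Now apply Theorem~\ref{thm-int} to $R^{-\beta}W(Rz)$, where $\beta<1$ is the growth exponent of $Du_\infty$, with $\alpha>\beta$. Letting $R\to\infty$ shows that $W$ is constant for each $h$. So $u_\infty$ is affine. It is nonnegative and vanishes at the origin, hence it is zero. This contradicts \eqref{norm}.

\step2 \emph{The cone $\Sigma$ is a half-space.}

Let $\xi\in\partial\Sigma$, so that $\partial_\xi u_\infty\geq0$. Suppose that $u_\infty>u_\infty(\cdot-\xi)$ somewhere on $\{t=0\}$. By Lemma~\ref{lem-mon}, for all $\zeta$ near $\xi$ and $k$ large, $\partial_\zeta u_k\geq0$ in a fixed ball around the origin. Thus $u(-\sigma R_k\zeta)=0$ for a fixed $\sigma>0$. By \eqref{ray} all these $\zeta$ belong to $\Sigma$, which is impossible for $\xi\in\partial\Sigma$.

Therefore $u_\infty=u_\infty(\cdot-\xi)$ on $\{t=0\}$, and by Lemma~\ref{lem-transl}(a) in $\{t\geq0\}$. Since $u_\infty$ is monotone along $\xi$, we have proved that
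\[\partial_\xi u_\infty=0\quad\text{in }\{t>0\}\qquad\text{for every }\xi\in\partial\Sigma.\]
If $\partial\Sigma$ spanned $\R^{n+1}$, then $u_\infty$ would vanish for $t\geq0$, and so everywhere. Hence $\partial\Sigma$ lies in a hyperplane. By Step 1, $\Sigma=\{\xi\cdot\nu\geq0\}$ for some $\nu\neq0$, and $u=U(z\cdot\nu)$. By Lemma~\ref{lem-transl}(a), $\nu$ is not parallel to the $t$-axis. So we may take $\nu=(e,v)$ with $v\geq0$, and $v=0$ if $\partial_tu\equiv0$.

\step3 \emph{The function $U$.}

Let $\{U=0\}=(-\infty,a]$ and $V:=U'(a+\cdot)$. By \eqref{der} with $\eta=0$, the nondecreasing function $V$ solves \eqref{1D}, and it is continuous in $(0,\infty)$ by Theorem~\ref{thm-int}. As $r\to0$, the solutions $V(r\,\cdot)$ converge to $V(0^+)\chi_{\R_+}$, which therefore solves \eqref{1D} too. Since $(-\partial_{yy})^s\chi_{\R_+}>0$ in $(0,\infty)$, this forces $V(0^+)=0$. We conclude by Theorem~\ref{thm-1D}.
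\end{proof}

\begin{rem}\label{rem-ball}
The function \eqref{form} does not satisfy \eqref{glob} in any ball where it vanishes. This follows from Lemma~\ref{lem-transl}(b) with $h=(\sigma e,0)$ and $\sigma>0$ small.
\end{rem}

\subsection{Stationarity for $s>\frac12$}

This subsection serves only to prove Proposition~\ref{prop-S}. We begin with isotropic kernels. For them, convexity in time and convexity in space turn out to be incompatible once there is no contact set.

\begin{lem}\label{lem-iso}
Let $s>\frac12$ and $K=c|y|^{-n-2s}$. Let $u$ be a global solution with $\sup_{\Q_R}u\leq CR^{2-\delta}$ for $R\geq1$. If \eqref{glob} holds in all of $\{t>0\}$, then $u\equiv0$.
\end{lem}

\begin{proof}
Rescaling time and decreasing $\delta$, we may assume that $\LL=-(-\Delta)^s$ and $\mu:=2-2s-\delta>0$. It suffices to show that $u(\cdot,t)$ is constant for each $t>0$: then $u(\cdot,0)\equiv0$, and Lemma~\ref{lem-transl}(a) applies. For this we may replace $u$ by a mollification. Thus $u$ is smooth, nonnegative, and convex, $PDu=0$ at all times from $t$ on, and $0\leq\partial_tu\leq CR^\mu$ in $\Q_R$.

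Let $\theta:=\frac1s-1\in(0,1)$ and
\[F(x):=\Gamma(1-\theta)\,\Delta u(x,t)+\int_0^\infty\partial_{tt}u(x,t+\sigma)\,\sigma^{-\theta}d\sigma.\]
Both terms are nonnegative. We claim that $\int_{B_R}F\leq CR^{n-\delta}$ for $R$ large. Let $\chi_R$ be a standard cutoff for $B_R$. First, $\int\chi_R\Delta u=\int u\Delta\chi_R\leq CR^{n-\delta}$. Second, for $\sigma\leq R^{2s}$,
\[\int\chi_R\,\partial_{tt}u(\cdot,t+\sigma)=\int\partial_tu(\cdot,t+\sigma)\,\LL\chi_R\leq CR^{n-2s+\mu},\]
so these values of $\sigma$ contribute at most $CR^{n+\mu-2s\theta}=CR^{n-\delta}$. Third, for $T\geq R^{2s}$ and $x\in B_R$, the interval $T<\sigma<2T$ contributes to $F(x)$ at most $T^{-\theta}\partial_tu(x,t+2T)\leq CT^{-\delta/2s}$. Summing over dyadic $T$ proves the claim.

Away from $\xi=0$, where the symbol is smooth, the equation for $\nabla u$ gives $\hat u(\xi,t+\sigma)=e^{-\sigma|\xi|^{2s}}\hat u(\xi,t)$. Since
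\[\int_0^\infty|\xi|^{4s}e^{-\sigma|\xi|^{2s}}\sigma^{-\theta}d\sigma=\Gamma(1-\theta)|\xi|^2,\]
the Fourier transform of $F$ is supported at the origin. So $F$ is a nonnegative polynomial, and $F\equiv0$ by the claim. Hence the convex function $u(\cdot,t)$ is harmonic, and therefore affine. Being nonnegative, it is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-S}]
Suppose that $u$ is a counterexample to (S). By \eqref{ray}, $u(0,t_1)>0$ for some $t_1>0$. A supporting plane to $u$ at $(0,t_1)$ shows that $\{u=0\}\subset\{t\leq t_1+p\cdot x\}$ for some $p\in\R^n$. The functions in Lemma~\ref{lem-down} then satisfy
\[\{u_k=0\}\subset\{t\leq R_k^{-2s}t_1+R_k^{1-2s}p\cdot x\}.\]
Since $s>\frac12$, the blow-down $u_\infty$ satisfies \eqref{norm}, and it satisfies \eqref{glob} in all of $\{t>0\}$. If $n=1$ the kernel is isotropic, and this contradicts Lemma~\ref{lem-iso}.

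If (a) or (b) were false, we would have such functions $u_\infty$ along a sequence with $s\downarrow\frac12$, or with $\Lambda/\lambda\to1$. In the latter case we rescale time beforehand so that $\lambda=1$. As in Lemma~\ref{lem-comp}, they converge along a subsequence to a global solution with the same two properties. For this limit, either $s=\frac12$ or the kernel is isotropic. The first option contradicts Proposition~\ref{prop-class} and Remark~\ref{rem-ball}, and the second contradicts Lemma~\ref{lem-iso}.
\end{proof}

\section{Main parabolic result}\label{sec4}

We will use repeatedly the following observation. Let $u\geq0$ be defined in a convex open set $U$, let $z_0\in\partial\{u>0\}\cap U$, and assume that $\partial_\zeta u\geq0$ in $U$ for all $\zeta$ in an open cone $\Sigma$. Then
\begin{equation}\label{cone}
u>0\quad\text{in }(z_0+\Sigma)\cap U,\qquad u=0\quad\text{in }(z_0-\Sigma)\cap U.
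\end{equation}

\subsection{Convergence to a profile}

\begin{prop}\label{prop-conv}
Let $u_k\to u$ be a convergent admissible sequence, and assume that $s=\frac12$ or $\partial_tu\equiv0$. Then:
\begin{itemize}
\item[(a)] $Du_k\to Du$ in $L^\infty_{\rm loc}$.
\end{itemize}
If $u\not\equiv0$, so that $u$ is given by \eqref{form}, then in addition:
\begin{itemize}
\item[(b)] Given $R\geq1$ and a compact set $Z\subset\{\zeta\cdot\nu>0\}$, for $k$ large we have $\partial_\zeta u_k\geq0$ in $\Q_R$ for all $\zeta\in Z$. In particular, with $C_1:=2|\nu|$,
\begin{equation}\label{lip}
|Du_k|\leq C_1\partial_eu_k\qquad\text{in }\Q_R.
\end{equation}
\item[(c)] If $z_k\in\partial\{u_k>0\}$ and $z_k\to z_0$, then $z_0\cdot\nu=a$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By Proposition~\ref{prop-class}, $u\in C^1$. For $|\xi|=1$ and $\sigma\in(0,1)$, semiconvexity gives
\[\frac{u_k-u_k(\cdot-\sigma\xi)}\sigma-\eta_k\leq\partial_\xi u_k\leq\frac{u_k(\cdot+\sigma\xi)-u_k}\sigma+\eta_k\]
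on compact sets. Let $k\to\infty$ and then $\sigma\to0$.

(b) If $\xi\cdot\nu>0$, then $u>u(\cdot-\xi)$ in $\{u>0\}$, and this set meets every time slice. So Lemma~\ref{lem-mon} applies at each $(z_0,\xi)\in\overline{\Q_R}\times Z$, and we conclude by compactness. For \eqref{lip}, take $\zeta=(e,0)-\xi/C_1$ with $|\xi|\leq1$.

(c) Since $u(z_0)=0$, we have $z_0\cdot\nu\leq a$. Suppose that $z_0\cdot\nu<a$. By \eqref{lip} and \eqref{cone}, there is a fixed ball in $\{z\cdot\nu<a\}$ where $u_k>0$ for all large $k$. Then $u$ satisfies \eqref{glob} in this ball, against Remark~\ref{rem-ball}.
\end{proof}

\subsection{Regularity of the free boundary}

In this subsection and the next, $u_k$ is an admissible sequence with $0\in\partial\{u_k>0\}$ that converges to a profile $\kappa(z\cdot\nu)_+^{1+\gamma}$. Increasing $\beta$, we assume that $s\leq\gamma<\beta<1$. We write
\[u=u_k,\qquad w=\partial_eu_k.\]
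All statements are made for $k$ large and in a fixed, arbitrarily large cylinder, and $z_0$ denotes any free boundary point in it. Constants may depend on the sequence and on this cylinder, but not on $k$ or $z_0$.

By \eqref{lip} and \eqref{cone}, the positivity set is $\{x\cdot e>g(x',t)\}$, where $x'$ is the component of $x$ orthogonal to $e$, $g(0,0)=0$, and $g$ is Lipschitz with constant $C_1$.

We first show that $u$ remains close to the same profile at all smaller scales. For $r\in\{1,\frac12,\frac14,\dots\}$, set
\[N(r):=\|w\|_{L^\infty(\Q_r(z_0))}>0,\qquad u^r(x,t):=\frac{u(x_0+rx,t_0+r^{2s}t)}{rN(r)}.\]

\begin{lem}\label{lem-scales}
For all dyadic $r\leq1$ we have $cr^\beta\leq N(r)\leq Cr^{1/4}$ and
\begin{equation}\label{tail}
|Du(x_0+rx,t_0+r^{2s}t)|\leq CN(r)\br z^\beta
\end{equation}
in the whole domain of $u^r$. As $k\to\infty$, the functions $u^r$ converge in ${\rm Lip}_{\rm loc}$, uniformly in $r$ and $z_0$, to a fixed positive multiple of $(z\cdot\nu)_+^{1+\gamma}$. Moreover, $Du$ is continuous.
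\end{lem}

\begin{proof}
Call $r$ \emph{good} if $N(\rho/2)\geq2^{-\beta}N(\rho)$ for all dyadic $\rho\in(r,1]$. The scale $r=1$ is good, and $N(1)\geq c$ by Proposition~\ref{prop-conv}(a),(c). If $r$ is good, then $N(\rho)\leq(\rho/r)^\beta N(r)$ for dyadic $\rho\in[r,1]$, and so $N(r)\geq cr^\beta$. This gives \eqref{tail}: use \eqref{lip} when $r|z|<1$, and $|Du|\leq C\br\cdot^\beta$ otherwise.

Now choose, for each $k$, any $z_0$ and any good $r$. The functions $u^r$ form an admissible sequence, because the rescaling multiplies the errors $\eta_k$ by at most $r/N(r)\leq C$. Let $\bar u$ be a limit.

The derivative of $u^r$ along $\zeta=(\zeta_x,\zeta_t)$ is a positive multiple of that of $u$ along $(\zeta_x,r^{2s-1}\zeta_t)$. If $\zeta\cdot\nu>0$, these directions stay in a compact subset of $\{\xi\cdot\nu>0\}$, since $v=0$ when $s>\frac12$. By Proposition~\ref{prop-conv}(b), $\partial_\zeta\bar u\geq0$ for all such $\zeta$. So $\bar u$ depends only on $z\cdot\nu$; in particular, it is stationary if $s>\frac12$.

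By Propositions~\ref{prop-class} and~\ref{prop-conv}(a),(c), the convergence holds in ${\rm Lip}_{\rm loc}$, and $\bar u$ is the multiple of $(z\cdot\nu)_+^{1+\gamma}$ with $\|\partial_e\bar u\|_{L^\infty(\Q_1)}=1$. As our choices were arbitrary, the convergence is uniform over $z_0$ and good $r$, and $N(r/2)/N(r)\to2^{-\gamma}$ uniformly. Hence, for $k$ large,
\[2^{-\beta}\leq N(r/2)/N(r)\leq2^{-1/4}\qquad\text{for every good }r.\]
By induction all dyadic scales are good, and $N(r)\leq Cr^{1/4}$.

Finally, this bound and \eqref{lip} show that $Du\to0$ at the free boundary. In $\{u>0\}$, $Du$ is continuous by \eqref{der} and Theorem~\ref{thm-int}.
\end{proof}

We can now improve the Lipschitz regularity.

\begin{prop}\label{prop-C1tau}
There are $\tau,C>0$ and, for each $z_0$, a vector $p\in\R^{n+1}$ with $p\cdot(e,0)=1$ and $|p|\leq C$, such that in $\Q_1(z_0)$
\begin{equation}\label{flat}
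\begin{split}
u(z)>0\quad&\text{if }(z-z_0)\cdot p>C|z-z_0|^{1+\tau},\\
u(z)=0\quad&\text{if }(z-z_0)\cdot p<-C|z-z_0|^{1+\tau}.
\end{split}
\end{equation}
In particular, $\|g\|_{C^{1,\tau}}\leq C$.
\end{prop}

\begin{proof}
Fix a unit vector $\xi\in\R^{n+1}$, and let $\alpha:=(1-\beta)/3$. We will choose $\eps\in(0,\frac12)$ small and a large power of two $R$ with $R^\alpha\geq2$. Set $r_j:=R^{-2j}$ and $\omega_j:=2C_1(1-\eps)^j$. We construct nested intervals $[m_j,M_j]$ of length $\omega_j$ such that
\begin{equation}\label{sand}
m_jw\leq\partial_\xi u\leq M_jw\qquad\text{in }\Q_{Rr_j}(z_0).
\end{equation}
For $j=0$ this is \eqref{lip}. Assume it holds up to $j$. With $r=r_j$, define
\[\tilde w:=\partial_eu^r,\qquad V(x,t):=\frac{(\partial_\xi u-m_jw)(x_0+rx,t_0+r^{2s}t)}{\omega_jN(r)}.\]
Below we work in $\{|t|<2\}$, and constants do not depend on $j$, $R$, or $\eps$.

\step1 \emph{Bounds for $V$.}

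By \eqref{sand}, $0\leq V\leq\tilde w$ in $\Q_R$, and $|V|\leq2^i\tilde w$ in $\Q_{R^{2i+1}}$ for $1\leq i\leq j$. By \eqref{tail}, $|\tilde w|\leq C\br x^\beta$ and $|V|\leq C2^j\br x^\beta$ everywhere. Since $2^i\leq|x|^\alpha$ when $|x|\geq R^{2i-1}$ and $i\geq1$, we get
\[|V|\leq C\br x^{\beta+\alpha},\qquad\text{and hence}\qquad-V\leq CR^{-\alpha}\br x^{\beta+2\alpha}.\]
The same bounds hold for $\tilde w-V$. Also, by \eqref{der} and $N(r)\geq cr^\beta$,
\[|PV|+|P\tilde w|\leq C\eta_k2^jr_j^{1-\beta}\leq C\eta_k\qquad\text{in }\{u^r>0\}\cap\{|x|<2\}.\]

\step2 \emph{The inductive step.}

By Lemma~\ref{lem-scales}, $u^r>0$ and $\tilde w\geq c_0>0$ in a fixed neighborhood of $(e,0)$. One of $V$ and $\tilde w-V$ is at least $c_0/2$ at this point; by symmetry, say $V$. Theorem~\ref{thm-int} then gives a fixed $\theta>0$ such that $V\geq c_0/4$ in $B_\theta(e)\times(-2\theta,2\theta)$.

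Let $W:=\eps\tilde w-V$. For $\eps$ small, $W\leq-c_0/8$ in this cylinder. Everywhere, $W\leq C(\eps+R^{-\alpha})\br x^{\beta+2\alpha}$. For $|x|<2$, $W$ is continuous and vanishes on $\{u^r=0\}$, so $PW\leq C\eta_k$ where $W>0$.

Take $\eps$ small, $R\geq1/\theta$ large, and then $k$ large. Lemma~\ref{lem-pos} yields $W\leq0$ in $B_1\times(-\theta,2\theta)\supset\Q_{1/R}$. This is \eqref{sand} for $j+1$, with $m_{j+1}=m_j+\eps\omega_j$ and $M_{j+1}=M_j$.

\step3 \emph{Conclusion.}

Let $\xi$ run over an orthonormal basis containing $(e,0)$. We obtain a vector $p$ as in the statement and $\tau_0>0$ such that
\[|Du-pw|\leq Cr^{\tau_0}w\quad\text{in }\Q_r(z_0),\qquad\text{for all }r\leq1.\]
So $\partial_\zeta u\geq0$ in $\Q_r(z_0)$ whenever $\zeta\cdot p>Cr^{\tau_0}|\zeta|$. Applying \eqref{cone} with $r=\min\{1,2|z-z_0|^{1/2s}\}$ gives \eqref{flat}, with $\tau=\tau_0/2s$. Thus at every point $g$ agrees with an affine function up to an error of order $1+\tau$, with uniform constants. Hence $g\in C^{1,\tau}$.
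\end{proof}

\subsection{Optimal growth}

The last ingredient is obtained by comparing $w$ with translates of $(x\cdot e_0)_+^s$.

\begin{lem}\label{lem-growth}
We have $|Du|\leq C(|x|^s+|t|^s)$ in $\Q_1$.
\end{lem}

\begin{proof}
It suffices to prove that, for every $z_0$,
\begin{equation}\label{Cs}
w(x,t_0)\leq C|x-x_0|^s\qquad\text{for }|x-x_0|<1.
\end{equation}
Indeed, given $(x,t)\in\Q_1$, take $z_0=(g(0,t)e,t)$, for which $|x_0|\leq C_1|t|$. Then use \eqref{lip} and \eqref{Cs} if $|x-x_0|<1$, and the boundedness of $Du$ otherwise.

Translate so that $z_0=0$, and decrease $\tau$ so that $(1+\tau)s\leq\beta$. Let $e_0\in\mathbb S^{n-1}$ be the direction of the spatial part of $p$, and set
\[r_j:=2^{-j},\qquad a_j:=C_2r_j^{1+\tau},\qquad b_j(x):=(x\cdot e_0+a_j)_+^s.\]
By \eqref{flat} and $\partial_tu\geq0$, we can fix $C_2\geq2$ so that
\begin{equation}\label{incl}
\{u>0\}\cap\big(B_{r_j}\times(-1,0)\big)\subset\{b_{j+1}>0\}\qquad\text{for all }j\geq0.
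\end{equation}
We claim that
\begin{equation}\label{ind}
w\leq A_jb_j\quad\text{in }B_{r_j}\times(-r_j^{2s},0),\qquad\text{where}\quad A_0\geq1,\quad A_{j+1}=(1+Cr_j^{\tau s})A_j.
\end{equation}
The sequence $A_j$ is bounded, so this implies \eqref{Cs}.

For $j=0$ the claim holds with $A_0$ large, because $b_0\geq1$ in $B_1$. Assume it up to $j$, and let $r=r_{j+1}$ and $t\in(-2,0)$. If $|rx|<r_i$ for some $i\leq j$, then at the point $(rx,r^{2s}t)$ we have
\[w-A_jb_{j+1}\leq A_j(b_i-b_{j+1})\leq A_ja_i^s,\]
and the largest such $i$ satisfies $r_i\leq2r\br x$. If instead $|rx|\geq1$, then $w\leq C|rx|^\beta$. In both cases,
\[r^{-s}(w-A_jb_{j+1})(rx,r^{2s}t)\leq\eps\br x^\beta,\qquad\text{with }\eps:=CA_jr^{\tau s}.\]
Let $C_*$ be given by Lemma~\ref{lem-pos} with $\theta=\frac12$, and define
\[A_{j+1}:=A_j+2(C_*+2)\eps,\qquad W(x,t):=r^{-s}(w-A_{j+1}b_{j+1})(rx,r^{2s}t).\]
Then $W\leq\eps\br x^\beta$ in $\R^n\times(-2,0)$. For $x\in B_{1/2}(e_0)$ we have $r^{-s}b_{j+1}(rx)\geq\frac12$, so $W\leq-C_*\eps$ there. At points of $B_2\times(-2,0)$ where $W>0$ we have $w>0$, hence $u>0$, and so $\LL b_{j+1}=0$ by \eqref{incl}. Thus $PW\leq\eta_kr^s\leq\eps$ at these points. Lemma~\ref{lem-pos} gives $W\leq0$ in $B_1\times(-1,0)$, which is \eqref{ind} for $j+1$.
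\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(i) Define
\[\eps(\eta):=\eta+\sup_{\LL,u}\,\inf_{u_\circ}\|u-u_\circ\|_{{\rm Lip}(\Q_1)},\]
where $(\LL,u)$ ranges over all pairs satisfying the hypotheses and $u_\circ$ over the profiles of $\LL$. This function is finite and nondecreasing, and we must show that it tends to zero.

Take any such pairs $(\LL_k,u_k)$ with $\eta_k\to0$. By Lemma~\ref{lem-comp}, a subsequence converges to a global solution $u$, and $\sup_{\Q_R}u\leq R^{2-\delta}$ for $R\geq1$. If $s>\frac12$, then $\partial_tu\equiv0$ by (S). By Propositions~\ref{prop-class} and~\ref{prop-conv}, $u_k\to u$ in ${\rm Lip}(\Q_1)$, and $u$ is either zero or a profile of the limiting operator. In both cases $u$ is also a limit in ${\rm Lip}(\Q_1)$ of profiles of $\LL_k$. In the first case let $\kappa\to0$. In the second keep $\kappa,e,v$ fixed and note that $\mathcal A_k(e)\to\mathcal A(e)$. This proves (i).

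(ii) Suppose that for each $k$ the statement fails for some $u_k$, with $\eps_\circ=\tau=1/k$ and $C=k$. Along a subsequence, $u_k$ converges to a global solution $u$, and the directions $e_k$ of the corresponding profiles converge to some $e$. Since $\gamma<1$, we have $u(e/2,0)\geq\kappa_\circ/4>0$.

If $s>\frac12$, then $\partial_tu=0$ in $\Q_1$. Lemma~\ref{lem-transl}(b), in a small ball around $(e/2,0)$, gives $u(\cdot,\sigma)=u(\cdot,0)$ for a small $\sigma>0$. By Lemma~\ref{lem-transl}(a), $u(\cdot,t)\leq u(\cdot,t-\sigma)$ for all $t\geq\sigma$. So $u(0,t)=0$ for all $t>0$, and $\partial_tu\equiv0$ by \eqref{ray}.

Hence, for every $s\geq\frac12$, the limit $u$ is a profile by Propositions~\ref{prop-class} and~\ref{prop-conv}(c). Proposition~\ref{prop-C1tau} and Lemma~\ref{lem-growth} now give the conclusion of (ii) for all large $k$, with $\tau$ and $C$ independent of $k$. This contradicts the choice of $u_k$.
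\end{proof}

\end{document}
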